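\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Eigenvalue monotonicity under Ricci flow\\ below Perelman's constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lowest eigenvalue $\lambda_k$ of $-4\Delta+kR$ on a closed $n$-manifold is known to be nondecreasing under the Ricci flow for $k\ge1$. We prove this, with no curvature assumption, for $k\ge 4n/(4n+3)$, and for $k\ge 4(n-1)/(4n-1)$ if $\lambda_k\ge0$. On surfaces we find the exact range: for $k>0$, monotonicity holds along every flow if and only if $k\ge4/7$. In dimension $n$ it can fail for every $0<k\le(n-1)/n$, so Perelman's value $k=1$ is the best one that is independent of the dimension.
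\end{abstract}

\section{Introduction}

Throughout, $M^n$ is closed and connected, $n\ge2$, and $g(t)$, $t\in[0,T)$, solves the Ricci flow $\partial_tg=-2Rc$. For $k\in\mathbb R$ consider
\[
\cF_k(g,f)=\int_M(kR+|\nabla f|^2)e^{-f}d\mu .
\]
Its infimum under the constraint $\int_Me^{-f}d\mu=1$ is the lowest eigenvalue $\lambda_k(g)$ of $-4\Delta+kR$. Perelman \cite{P} discovered that $\lambda_1$ is nondecreasing along the flow. Cao \cite{C1} treated $k=2$ when the curvature operator is nonnegative. Li \cite{L1} removed that hypothesis and proved monotonicity for all $k\ge1$; see also Cao \cite{C2} and Oliynyk, Suneeta and Woolgar \cite{OSW}. These results rest on the formula
\begin{equation}\label{LC}
\frac{d\lambda_k}{dt}=2\int_M\Big(|Rc+\nabla^2f|^2+(k-1)|Rc|^2\Big)e^{-f}d\mu ,
\end{equation}
where $f$ is the minimizer. For $k\ge1$ it also gives $\lambda_k'\ge\frac2{nk}\lambda_k^2$; see \cite[Corollary 4.2]{KS} for a recent use.

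When $k<1$, the last term of \eqref{LC} has the wrong sign. The monotonicity results known to us in this range require curvature conditions. For instance, Cao, Hou and Ling \cite{CHL} allow any $k>0$ on surfaces with $R\ge0$. We show that no curvature condition is needed for a range of $k$ below $1$. Put
\[
k_n=\frac{4(n-1)}{4n-1}.
\]

\begin{theo}\label{main}
Suppose that one of the following holds at time $t$:
\begin{enumerate}
\item[(a)] $k\ge k_{n+1}=\frac{4n}{4n+3}$;
\item[(b)] $k\ge k_n$ and $\lambda_k(g(t))\ge0$;
\item[(c)] $n=2$ and $k\ge k_2=\frac47$.
\end{enumerate}
Then
\begin{equation}\label{ode}
\frac{d\lambda_k}{dt}\ge\frac2{nk}\lambda_k^2 ,
\end{equation}
with equality if and only if $g(t)$ is Einstein. In particular, $\lambda_k'>0$ unless $g(t)$ is Ricci-flat.
\end{theo}

On a surface, Einstein means of constant curvature. Section \ref{s:id} collects some integral identities. Parts (b), (a) and (c) are proved in Sections \ref{s:pos}, \ref{s:any} and \ref{s:surf}, respectively. In Section \ref{s:ex} we construct flows along which $\lambda_k$ decreases. Let
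\[
\varepsilon_n=\frac{2}{n+\sqrt{n^2+4(n-1)/3}}<\frac1n .
\]

\begin{theo}\label{examples}
Suppose that $n=2$ and $0<k<\frac47$, or that $n\ge3$ and $0<k\le1-\varepsilon_n$. Then there is a Ricci flow on $\mathbb S^2\times\mathbb T^{n-2}$ with $\lambda_k=0$ and $\lambda_k'<0$ at $t=0$.
\end{theo}

Since $\lambda_0\equiv0$, and $\lambda_k=kR$ decreases on a shrinking round sphere when $k<0$, the two theorems give the following.

\begin{coro}\label{iff}
The eigenvalue $\lambda_k$ is nondecreasing along every Ricci flow on every closed surface if and only if $k=0$ or $k\ge\frac47$. It is nondecreasing along every Ricci flow on closed manifolds of every dimension if and only if $k=0$ or $k\ge1$.
\end{coro}

For $-\Delta+cR$ on surfaces, the sharp constant is therefore $c=\frac17$. One might expect $k_n$ to be sharp in every dimension. In Section \ref{s:gap} we prove that it is not.

\begin{theo}\label{gap}
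For each $n\ge3$ there is $k_n'\in(0,k_n)$ such that Theorem \ref{main}(b) holds with $k_n'$ in place of $k_n$.
\end{theo}

Section \ref{s:app} contains two applications.

\begin{rema}
We do not determine the optimal constant for $n\ge3$. Our results place it between $1-\varepsilon_n>1-\frac1n$ and $1-\frac3{4n+3}$. For $n=3$, monotonicity can fail for $0<k\le0.688$, always holds for $k\ge\frac45$, and holds for $k\ge\frac8{11}$ if $\lambda_k\ge0$.
\end{rema}

\begin{rema}
For $n\ge3$, Theorem \ref{examples} covers the conformal Laplacian, $k=\frac{n-2}{n-1}$. Thus the Yamabe constant can pass from zero to negative values under the flow.
\end{rema}

\begin{rema}
Producing sums of squares by adding divergences is a classical method, used by Obata \cite{O} and by Gidas and Spruck \cite{GS}. In Section \ref{s:gap} we test the Bianchi identity against the gradient of the solution of an auxiliary equation. That idea comes from the almost-Schur lemma of De Lellis and Topping \cite{DT}.
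\end{rema}

\section{First variation and integral identities}\label{s:id}

Fix $k>0$ and write $\lambda=\lambda_k$, $\kappa=1/k$, $m=n-1$. The eigenvalue $\lambda$ is simple, so $\lambda$ and the minimizer $f$ are smooth in $t$, and
\begin{equation}\label{EL}
kR+2\Delta f-|\nabla f|^2=\lambda .
\end{equation}

We first note that \eqref{LC} is valid for every $k$. If $\partial_tg=-2Rc$ and $\partial_tf=-\Delta f+|\nabla f|^2-R$, then by \cite[\S1]{P} and \cite[Proposition 3.1]{L1},
\[
\frac d{dt}\cF_1=2\int_M|Rc+\nabla^2f|^2e^{-f}d\mu,\qquad
\frac d{dt}\int_MRe^{-f}d\mu=2\int_M|Rc|^2e^{-f}d\mu .
\]
This choice of $\partial_tf$ preserves the constraint. At a constrained critical point of $\cF_k$, all such choices give the same derivative, and \eqref{LC} follows.

Denote the trace-free part of a symmetric tensor by $(\cdot)^\circ$, and set
\begin{gather*}
X=\nabla f,\qquad P=|X|^2,\qquad W=\Delta f-P,\qquad H=\nabla^2f,\\
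S=kRc+H,\qquad B=H^\circ,\qquad Y=(df\otimes df)^\circ .
\end{gather*}
Then $|Y|^2=\frac mnP^2$, and \eqref{EL} says that $\operatorname{tr}S=\lambda-W$.

Integrals written without a measure, and the $L^2$ norm $\|\cdot\|$, refer to the probability measure $e^{-f}d\mu$. We write $\phi\simeq\psi$ if $\int\phi=\int\psi$. For a vector field $Z$, put $\dv_fZ=\dv Z-\ip ZX$. Then $\dv_fZ\simeq0$, and in particular $W=\dv_fX\simeq0$.

The integrand in \eqref{LC} equals $\kappa|S|^2-(\kappa-1)|H|^2$. Hence
\begin{equation}\label{D}
\cD:=\frac12\lambda'-\frac{\kappa\lambda^2}n\simeq\kappa|S^\circ|^2+\frac\kappa nW^2-(\kappa-1)|H|^2 ,
\end{equation}
and \eqref{ode} is the assertion $\cD\ge0$. If $f$ is constant, then so is $R$, and $\cD=k\|Rc^\circ\|^2$. If $g$ is Einstein, then $f$ is constant. \emph{It therefore suffices to prove that $\cD>0$ when $f$ is nonconstant.}

\begin{lemm}
We have
\begin{gather}
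2H(X,X)+PW\simeq0,\quad\text{that is,}\quad(n+2)PW+2P^2+2n\ip BY\simeq0,\label{I1}\\
|H|^2+Rc(X,X)+H(X,X)-W^2\simeq0,\label{I2}\\
|H|^2\simeq\ip{S^\circ}{B-Y}+\frac mnW^2.\label{I3}
\end{gather}
\end{lemm}

\begin{proof}
The first expression in \eqref{I1} is $\dv_f(PX)$. Since $\dv H=\nabla\Delta f+Rc(X)$, the left side of \eqref{I2} is $\dv_f(HX-WX)$. The contracted Bianchi identity and the gradient of \eqref{EL} give $\dv S=HX+Rc(X)$. Integrating $\dv_f(SX)$ and using \eqref{I2}, we get
\[
\ip S{H-df\otimes df}\simeq-H(X,X)-Rc(X,X)\simeq|H|^2-W^2 .
\]
The left side is $\ip{S^\circ}{B-Y}+\frac1n(\lambda-W)W$, which proves \eqref{I3}.
\end{proof}

\section{A monotonicity formula for nonnegative eigenvalues}\label{s:pos}

Set
\[
C=B+\frac Y{2m},\qquad\eta=\frac1{k_n}-\frac1k=1+\frac3{4m}-\kappa .
\]

\begin{theo}\label{formula}
For every $k>0$,
\begin{equation}\label{sos}
\begin{split}
\cD={}&\frac{\kappa\lambda}{nm}\int P+\kappa\|kRc^\circ+C\|^2+\frac1{4m}\|C\|^2\\
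&+\eta\left(\Big\|C-\frac{2n}{m(n+2)}Y\Big\|^2+\frac{n(n-2)}{m(n+2)^2}\|P\|^2\right).
\end{split}
\end{equation}
\end{theo}

\begin{proof}
By $Rc=\kappa(S-H)$ and \eqref{I1},
\[
Rc(X,X)+H(X,X)\simeq\kappa\ip{S^\circ}Y+\frac\kappa n(\lambda-W)P+\frac{\kappa-1}2PW .
\]
Add $\frac1m$ times \eqref{I2} to \eqref{D}, and use $|H|^2-\frac1nW^2=|B|^2+\frac1n(P^2+2PW)$. This gives
\[
\cD\simeq\frac{\kappa\lambda}{nm}P+\kappa\Big|S^\circ+\frac Y{2m}\Big|^2+\mathcal R ,
\]
where $S^\circ+\frac Y{2m}=kRc^\circ+C$ and
\begin{align*}
\mathcal R&=\Big(\frac nm-\kappa\Big)|B|^2+\frac{3n-(3m+1)\kappa}{2nm}PW+\frac{4n-(4m+1)\kappa}{4nm}P^2\\
&=\Big(\frac1{4m}+\eta\Big)\Big[|B|^2-\frac{n+2}{2nm}PW-\frac3{4nm}P^2\Big]+\frac\eta m(P^2+2PW).
\end{align*}
By \eqref{I1}, the square bracket is $\simeq|C|^2$, and $(n+2)(P^2+2PW)\simeq nP^2-4n\ip CY$. Completing the square in the coefficient of $\eta$ gives \eqref{sos}.
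\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Here $\eta\ge0$ and $\lambda\ge0$, so every term of \eqref{sos} is nonnegative. Suppose that $\cD=0$. If $\lambda>0$, then $P=0$. If $n\ge3$, then $C=Rc^\circ=0$, so $R$ is constant by Schur's lemma. In both cases $f$ is constant. The equality case with $n=2$ and $\lambda=0$ is included in part (c).
\end{proof}

\section{Eigenvalues of arbitrary sign}\label{s:any}

When $\lambda<0$, the first term of \eqref{sos} is negative. We use instead an estimate in which $\lambda$ does not appear.

\begin{prop}\label{hess}
If $f$ is nonconstant, then
\[
\|S^\circ\|^2+\frac1n\|W\|^2>\frac3{4n+3}\|H\|^2 .
\]
\end{prop}

\begin{proof}
Let $A=B-Y$, and put
\[
s=\frac{n+2}{n(n+1)},\qquad d=s-\frac3{4n+3}=\frac{n^2+8n+6}{n(n+1)(4n+3)},\qquad e=1-ms=\frac2{n(n+1)} .
\]
By \eqref{I3}, $s\|H\|^2\le\|S^\circ\|^2+\frac{s^2}4\|A\|^2+\frac{sm}n\|W\|^2$. So it is enough to show that
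\[
\Xi:=d\|H\|^2-\frac{s^2}4\|A\|^2+\frac en\|W\|^2>0 .
\]

Set $p=\|P\|>0$, $v=p^{-1}\int PW$ and $q=p+\frac{n+2}{2n}v$. Note that $(q,v)\ne(0,0)$. By \eqref{I1}, $\int\ip AY=-pq$. The Cauchy--Schwarz inequality gives $\|A\|^2\ge\frac nmq^2$ and $\|W\|^2\ge v^2$. Moreover,
\[
|A|^2+\tfrac1nW^2=|H-df\otimes df|^2\simeq|H|^2+PW+P^2 ,
\]
so that
\[
\|H\|^2=\|A\|^2+\frac1n\|W\|^2-p(p+v),\qquad p(p+v)=q^2-\frac2nqv-\frac{n^2-4}{4n^2}v^2 .
\]
We compute
\[
4d-ns^2=\frac{17n^2+28n+12}{n(n+1)^2(4n+3)}>0,\qquad nd+4e=\frac{n^3+8n^2+38n+24}{n(n+1)(4n+3)} .
\]
In particular $d>s^2/4$, and the lower bounds for $\|A\|$ and $\|W\|$ yield
\[
\Xi\ge\frac{4d-ns^2}{4m}q^2+\frac{2d}nqv+\frac{(n^2+4n-4)d+4ne}{4n^2}v^2 .
\]
This quadratic form is positive definite exactly when $(4d-ns^2)(nd+4e)>4ms^2d$. The difference of the two sides is
\[
\frac{n^4\big((n-12)^2+126\big)+984n^3+1472n^2+1056n+288}{n^3(n+1)^3(4n+3)^2}>0 .\qedhere
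\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a)]
By \eqref{D}, $k\cD=\|S^\circ\|^2+\frac1n\|W\|^2-(1-k)\|H\|^2$. Since $1-k\le\frac3{4n+3}$, Proposition \ref{hess} applies.
\end{proof}

\section{Eigenvalues on surfaces}\label{s:surf}

On a surface, the constant $k_2$ can be reached for negative $\lambda$ as well. The idea is to integrate by parts only where $|\nabla f|$ is large.

\begin{proof}[Proof of Theorem \ref{main}(c)]
By part (a), and by part (b) for $\lambda>0$, we may assume that $\frac47\le k\le\frac8{11}$, that $\lambda\le0$, and that $f$ is nonconstant. Then $\eta=\frac74-\kappa\in[0,\frac38]$. Put $\ell=-\kappa\lambda/2\ge0$.

Since $S^\circ=B$, formula \eqref{D} becomes $\cD\simeq|H|^2-\frac\kappa2P(P+2W)$. Also $Rc(X,X)=\frac\kappa2(\lambda-P-2W)P$. Therefore \eqref{I1} and \eqref{I2} give
\[
\cD\simeq W^2+\tfrac12PW+\ell P .
\]
Define Lipschitz functions $\chi$ and $\psi$ of $P$ by $\chi=\psi=0$ for $P\le1$ and
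\[
\chi=1-\frac1P,\qquad P\psi=\frac34(P^2-1)+\Big(\kappa-\frac12\Big)(P-1)^2\qquad\text{for }P\ge1 .
\]
With $V=HX-(\Delta f)X$, we have $\cD\simeq I$, where
\[
I=W^2+\tfrac12PW+\ell P+\dv_f(2\chi V+\psi X).
\]
Almost everywhere on $\{P\le1\}$ the divergence vanishes, and so
\begin{equation}\label{inner}
I\ge\ell P-\tfrac1{16}P^2 .
\end{equation}

On $\{P>1\}$, take an orthonormal frame with $e_1=X/|X|$, and write $y=\Delta f$ and $b=H_{11}-H_{22}$. We have
\[
\dv V=-2\det H+\tfrac12RP,\qquad\ip{\nabla P}V=-2P\det H ,
\]
the latter by the Cayley--Hamilton theorem. Since $\chi+P\chi'=1$, it follows that
\begin{align*}
\dv_f(2\chi V)&=-4\det H+(P-1)(R+y-b),\\
\dv_f(\psi X)&=\psi(y-P)+P\psi'(y+b).
\end{align*}
Now use $-4\det H\ge b^2-y^2$, $W=y-P$ and $R=-2\ell-2\kappa y+\kappa P$. The terms in $y^2$ cancel. So do the terms linear in $y$, because $(P\psi)'=\frac32P+(2\kappa-1)(P-1)$. What remains is
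\begin{align*}
I&\ge b^2+(P\psi'-P+1)b+\tfrac12P^2+\kappa P(P-1)-P\psi+\ell(2-P)\\
&=b^2+(P+q)b+\tfrac14(P^2+3P-2)-\eta(P-1)+\ell(2-P),
\end{align*}
where $q=\big(1-\frac1{2P}\big)-\eta\big(P-\frac1P\big)$. Minimizing over $b$ gives
\[
I\ge\Big(\frac14-\ell\Big)(P-2)+\frac{1-q^2}4+\frac\eta2(P-1)^2 .
\]
As $q$ is a difference of two nonnegative numbers, $q^2<1+4\eta^2(P-1)^2$. Since $0\le\eta\le\frac12$, we conclude that
\begin{equation}\label{outer}
I>\Big(\frac14-\ell\Big)(P-2)\qquad\text{on }\{P>1\}.
\end{equation}

The sign of $\cD$ is unchanged when $g$ is rescaled. If $\lambda<0$, rescale so that $\ell=\frac14$. Then \eqref{inner} and \eqref{outer} show that $I\ge0$, and that $I>0$ almost everywhere on $\{P>0\}$. If $\lambda=0$, rescale so that $\int P>2$. The same two inequalities now give $I\ge\frac14(P-2)$. In either case $\cD>0$.
\end{proof}

\section{Flows along which the eigenvalue decreases}\label{s:ex}

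Let $0<k<1$. In this section $f$ is not normalized. Consider
\[
g=dr^2+\sum_{i=1}^mw_i(r)^2d\theta_i^2,\qquad f=f(r),
\]
and put $h_i=w_i'/w_i$, $\sigma=\sum h_i$, $z=f'-k\sigma$ and $\rho=e^{-f}\prod w_i$. In the natural orthonormal frame, $Rc$ and $H$ are diagonal, with
\[
Rc_{00}=-\sigma'-|h|^2,\qquad Rc_{ii}=-h_i'-\sigma h_i,\qquad H_{00}=f'',\qquad H_{ii}=f'h_i .
\]
Equation \eqref{EL} with $\lambda=0$ becomes
\begin{equation}\label{ric}
2z'=\Phi(z,h):=z^2-2(1-k)\sigma z+k|h|^2-k(1-k)\sigma^2 .
\end{equation}
We call a smooth solution $(z,h)$ a \emph{profile}. Profiles can be translated, and dilated by $(z,h)\mapsto L^{-1}(z,h)(r/L)$. Where $z<0$, set $\zeta=-1/z$ and $p=\zeta h\in\mathbb R^m$. Then \eqref{ric} reads
\begin{equation}\label{lin}
\zeta'=G(p):=\tfrac12\Phi(-1,p).
\end{equation}
Thus $p(r)$ may be prescribed freely, as long as $\zeta$ stays positive.

\begin{lemm}\label{close}
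Let $(z,h)$ be a profile on $(0,\infty)$ for which $(g,f)$ extends smoothly across $r=0$ to $\mathbb R^2\times\mathbb T^{n-2}$. Assume that, as $r\to\infty$, $r(z,h)\to(z_\infty,h_\infty)$ with $z_\infty<0$, and that $r^2(z',h')$ is bounded. Then for large $L$ there is a metric on $\mathbb S^2\times\mathbb T^{n-2}$ with $\lambda_k=0$ and eigenfunction $e^{-f/2}$, which consists of two copies of $\{r\le L\}$ joined by a neck $\mathcal N$ satisfying
\[
\sup_{\mathcal N}\big(|Rc|+|H|+P\big)=O(L^{-2}),\qquad\int_{\mathcal N}e^{-f}d\mu=O(L\rho(L)).
\]
\end{lemm}

\begin{proof}
We have $p\to p_\infty=-h_\infty/z_\infty$ and $\zeta/r\to-1/z_\infty$. By \eqref{lin}, $G(p_\infty)=-1/z_\infty>0$.

First we build a fixed end piece. Take $h=(h_1,0,\dots,0)$, with $h_1>0$ for $r<0$ and $h_1=0$ for $r\ge0$. Solve \eqref{ric}, which is now
\[
2z'=\big(z-2(1-k)h_1\big)z+k^2h_1^2 ,
\]
with $z=0$ for $r\ge0$. An integrating factor shows that $z<0$ for small $r<0$. From such a point, continue to the left by \eqref{lin}. Move $p$ smoothly to $p_\infty$ over an interval so short that $\zeta$ stays positive, and keep $p=p_\infty$ from then on. After a translation and a dilation, we have a profile $\mathcal E$ on $(0,\infty)$ that equals $(z_\infty,h_\infty)/r$ on $(0,1]$ and vanishes for large $r$.

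Now modify the given profile. Use a cutoff function of $r/L$ to interpolate from $p$ to $p_\infty$ on $[L,2L]$, and keep $p=p_\infty$ afterwards. By \eqref{lin}, $\zeta=(G(p_\infty)+o(1))r$ on $[L,2L]$. For $r\ge2L$ the new profile is therefore $(z_\infty,h_\infty)/(r-r_0)$, with $r_0=o(L)$. On $[2L,r_0+3L]$ it agrees with $\mathcal E$ dilated by $3L$ and translated by $r_0$, and we continue it by that profile.

After a distance $O(L)$, the metric is a product and $f$ is constant. We cut there and take the double. On the added region, $(z,h)=O(L^{-1})$, $(z',h')=O(L^{-2})$ and $\rho'/\rho=\sigma-f'=O(L^{-1})$. This gives the two estimates. Finally, $e^{-f/2}$ is a positive solution of $-4\Delta u+kRu=0$, so $\lambda_k=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}]
\emph{Step 1: power-law metrics.} For $s>0$, take $h_i=-s/r$ for all $i$, and $f'=-(ms+3)/r$. Then $z<0$, $\rho$ is a multiple of $r^3$, and \eqref{ric} holds if and only if
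\begin{equation}\label{as}
1-k=\frac{ms^2+3}{ms(ns+2)} .
\end{equation}
We find
\[
r^4|Rc+H|^2=(3-ms^2)^2+4ms^2,\qquad r^4|Rc|^2=ms^2(n+4ms+mns^2).
\]
With \eqref{as}, this gives
\begin{equation}\label{neg}
|Rc+H|^2-(1-k)|Rc|^2=-\frac{2(ms^2-1)(ms+3)(s+3)}{(ns+2)\,r^4},
\end{equation}
which is negative for $s>m^{-1/2}$.

Start with the flat profile $z=-k/r$, $h=(1/r,0,\dots,0)$ on $(0,1]$, which describes a flat $D^2\times\mathbb T^{n-2}$ with constant $f$. Using \eqref{lin}, move $p$ over a short interval to its constant value on the power-law profile, and keep it there. For large $r$ we obtain a translate of the power-law profile. Apply Lemma \ref{close}. By \eqref{neg}, the region $\{r\le L\}$ contributes $-c\log L+O(1)$, with $c>0$, to the unnormalized integral in \eqref{LC}. The neck contributes $O(\rho(L)L^{-3})=O(1)$. So $\lambda_k'<0$ for large $L$.

The right side of \eqref{as} equals $4/(1+\sqrt m)^2$ at $s=m^{-1/2}$. At the positive root of $ms^2=3ns+3$, which is greater than $1$, it equals $3/(ms)=\varepsilon_n$. We have thus treated all $k$ with
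\[
\varepsilon_n\le1-k<4/(1+\sqrt m)^2 .
\]
For $n=2$ this is the range $0<k\le4-2\sqrt3$. For $n\ge3$ we have $4/(1+\sqrt m)^2\ge1/m>\varepsilon_{n-1}$. Taking the product with a circle does not change $\lambda_k(g(t))$. Induction on $n$ now covers all $0<k\le1-\varepsilon_n$.

\emph{Step 2: the remaining range on $\mathbb S^2$.} Since $\frac8{15}<4-2\sqrt3$, we may assume that $n=2$ and $\frac8{15}<k<\frac47$. The polynomial $ks(s-1)-4s+8$ is positive at $s=\frac52$ and negative at $s=3$. Hence its roots satisfy $\frac52<s_1<3<s_2$. For $0<\phi\le1$ put
\[
F=\phi^{s_1}-\phi^{s_2},\qquad g=\frac{d\phi^2}F+\frac{4F}{(s_2-s_1)^2}\,d\theta^2,\qquad f=2\log\phi ,
\]
with $\theta\in\mathbb R/2\pi\mathbb Z$. The metric closes smoothly at $\phi=1$. With primes denoting $d/d\phi$, we have $\nabla^2\phi=\frac12F'g$, $|\nabla\phi|^2=F$ and $R=-F''$. Therefore
\[
kR+2\Delta f-P=-kF''+\frac{4F'}\phi-\frac{8F}{\phi^2}=0,\qquad C=\frac2\phi(\nabla^2\phi)^\circ=0 .
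\]
Let $r$ be the distance from the point $\phi=1$. Then
\[
h_1=-\frac{F'}{2\sqrt F},\qquad z=-\frac{\sqrt F}\phi\Big(2-\frac{k\phi F'}{2F}\Big),\qquad r\sim\frac2{s_1-2}\,\phi^{1-s_1/2}\quad(\phi\to0).
\]
Since $ks_1<4$, the hypotheses of Lemma \ref{close} hold. Also $\rho$ is a multiple of $\sqrt F/\phi^2$, so $\rho r^{-3}=O(\phi^{2s_1-5})\to0$.

On the closed surface given by the lemma, \eqref{sos} says that $\lambda_k'$ has the sign of
\[
\int_{\mathbb S^2}\Big[\big(\kappa+\tfrac14\big)|C|^2+\eta|C-Y|^2\Big]e^{-f}d\mu=\eta\int_{\{r\le L\}}P^2e^{-f}d\mu+O(\rho(L)L^{-3}).
\]
Because $\eta<0$, this is negative for large $L$.
\end{proof}

\section{The constant $k_n$ is not optimal in higher dimensions}\label{s:gap}

\begin{proof}[Proof of Theorem \ref{gap}]
Suppose that the theorem is false. Then there is a sequence of closed $n$-manifolds, with $k\to k_n$, on which $\lambda\ge0$, $f$ is nonconstant and $\cD\le0$. Rescale so that $\|P\|=1$. Below, $O(\cdot)$ involves constants depending only on $n$, and $o(1)$ tends to zero along the sequence. Since $\eta\to0$, formula \eqref{sos} gives
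\[
\lambda\int P+\|C\|+\|Rc^\circ\|\to0 .
\]
Hence $\int\ip BY\to-\frac1{2n}$, and $\int PW\to-\frac1{n+2}$ by \eqref{I1}. Identity \eqref{I3} can be written as
\[
(n-2)W^2\simeq P^2+2PW+n\ip BY-nk\ip{Rc^\circ}{B-Y} .
\]
As $n\ge3$, we get $\|W\|^2\to\frac1{2(n+2)}$. Thus $\|H\|=O(1)$, and $J:=P+(n+2)W$ satisfies $\|J\|^2\to\frac n2$. We shall reach a contradiction by proving that $\|J\|\to0$.

\emph{Step 1: two weak equations.} For a vector field $Z$, let $[Z]=\|\nabla Z\|+\big\||X||Z|\big\|$. The Bianchi identity $\nabla R=\frac{2n}{n-2}\dv Rc^\circ$ gives $\int\ip{\nabla R}Z=o(1)[Z]$. By \eqref{EL}, $\nabla J=-\frac{n+2}2k\nabla R-nHX$, so
\begin{equation}\label{w1}
\int\ip{\nabla J}Z=o(1)[Z]+O\big(\big\||X||Z|\big\|\big).
\end{equation}
Put $N=P+2W=\lambda-kR$. Using $\nabla\Delta f=HX-\frac k2\nabla R$ and $HX=CX+\frac N{2n}X$, we compute
\begin{align*}
\dv C&=-\frac{mk}{2n}\nabla R+Rc(X)+\frac{\Delta f}{2m}X+\frac{2m-1}{2m}HX\\
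&=-\frac{mk}{2n}\nabla R+Rc^\circ(X)+\frac{2m-1}{2m}CX+\Big(\frac{\kappa\lambda+\eta N}n-\frac J{2nm}\Big)X .
\end{align*}
Pairing this with $\zeta X$, where $|\zeta|\le1$, gives
\begin{equation}\label{w2}
\int JP\zeta=o(1)\big(1+[\zeta X]\big).
\end{equation}

\emph{Step 2: test functions.} Let $U=P+|J|$ and $\Delta_f=\dv_f\nabla$. Fix $\epsilon\in(0,1]$; from now on the rate in $o(1)$ may depend on $\epsilon$. For measurable $\phi$ with $|\phi|\le1$, solve
\begin{equation}\label{res}
U\zeta-\epsilon\Delta_f\zeta=U\phi .
\end{equation}
Since $U\ge0$ and $U\not\equiv0$, there is a unique solution. It lies in $W^{2,p}$ for all finite $p$, and $|\zeta|\le1$ by the maximum principle. In particular, $\|\Delta_f\zeta\|=O(\epsilon^{-1})$.

Integration by parts in $\int|\nabla\zeta|^4$ gives
\[
\big\||\nabla\zeta|^2\big\|\le\|\Delta_f\zeta\|+2\|\nabla^2\zeta\| .
\]
We have $Rc=Rc^\circ+\frac\kappa n(\lambda-N)g$ with $\lambda\ge0$. So Bochner's formula gives
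\[
\|\nabla^2\zeta\|^2=\|\Delta_f\zeta\|^2-\int(Rc+H)(\nabla\zeta,\nabla\zeta)\le\|\Delta_f\zeta\|^2+O\big(\big\||\nabla\zeta|^2\big\|\big).
\]
Together, these show that $\|\nabla^2\zeta\|$, $\big\||\nabla\zeta|^2\big\|$ and $\int U|\nabla\zeta|^2$ are all $O(\epsilon^{-1})$. Now \eqref{w2}, and \eqref{w1} with $Z=\epsilon\nabla\zeta$, yield
\begin{equation}\label{w3}
\int JP\zeta=o(1),\qquad\int JU(\phi-\zeta)=\epsilon\int\ip{\nabla J}{\nabla\zeta}=o(1)+O(\epsilon^{1/2}).
\end{equation}

\emph{Step 3: conclusion.} Take $\phi=\operatorname{sgn}J$. Then $J(\phi-\zeta)\ge0$ and $P\le U$, so \eqref{w3} gives $\int|J|P\le o(1)+O(\epsilon^{1/2})$. As $\epsilon$ is arbitrary,
\begin{equation}\label{JP}
\int|J|P\to0 .
\end{equation}

Next take $\phi=\operatorname{sgn}J$ on $\Omega=\{|J|>P\}$, and $\phi=0$ elsewhere. On $\Omega$ we have $J^2(1-\zeta^2)\le2JU(\phi-\zeta)$. Off $\Omega$, both $J^2$ and $|J|U$ are at most $2|J|P$. By \eqref{w3} and \eqref{JP},
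\begin{equation}\label{a1}
\int J^2(1-\zeta^2)\le o(1)+O(\epsilon^{1/2}).
\end{equation}
Multiplying \eqref{res} by $P\zeta$ and integrating, we get
\[
\|P\zeta\|^2\le2\int|J|P+\epsilon\int|\nabla P||\nabla\zeta|=o(1)+O(\epsilon^{1/2}).
\]
Finally, since $W=\dv_fX$,
\[
\int J^2\zeta^2=\int JP\zeta^2-(n+2)\int\ip{\nabla J}{\zeta^2X}-2(n+2)\int J\zeta\ip X{\nabla\zeta} .
\]
The first integral on the right is $o(1)$ by \eqref{JP}. By \eqref{w1}, the second is $o(1)+O(\|P\zeta\|)=o(1)+O(\epsilon^{1/4})$. The third is bounded by $(\int|J|P)^{1/2}(\int U|\nabla\zeta|^2)^{1/2}=o(1)$. Adding \eqref{a1}, we find $\limsup\|J\|^2=O(\epsilon^{1/4})$ for every $\epsilon$. This contradicts $\|J\|^2\to\frac n2$.
\end{proof}

\section{Existence time and a scale invariant quantity}\label{s:app}

\begin{coro}
Let $k\ge\frac47$ if $n=2$, and let $k\ge k_n'$ if $n\ge3$. Then the condition $\lambda_k\ge0$ is preserved by the Ricci flow. If $\lambda_k(g(0))>0$, then
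\[
T\le\frac{nk}{2\lambda_k(g(0))} .
\]
\end{coro}

\begin{proof}
At a time when $\lambda_k=0$, either $\lambda_k'>0$, or the metric is Ricci-flat and the flow is stationary from then on. This proves the first claim. The second follows by integrating \eqref{ode}.
\end{proof}

The number $\lambda_k/k$ is the lowest eigenvalue of $-\frac4k\Delta+R$, which is strictly decreasing in $k$ unless $R$ is constant. So for nonconstant $R$, taking $k<1$ strictly improves every bound on $T$ obtained in this way from $k\ge1$.

The last corollary was known for $k\ge1$ \cite{P,L2}.

\begin{coro}
In cases (a) and (c) of Theorem \ref{main}, the quantity $\lambda_k\operatorname{Vol}(M)^{2/n}$ has positive derivative whenever $\lambda_k\le0$, unless the metric is Einstein.
\end{coro}

\begin{proof}
Let $\bar R$ be the average of $R$ with respect to $d\mu$. A constant test function gives $\lambda_k\le k\bar R$. For $\lambda_k\le0$ it follows that
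\[
\operatorname{Vol}^{-2/n}\frac d{dt}\big(\lambda_k\operatorname{Vol}^{2/n}\big)=\lambda_k'-\frac2n\lambda_k\bar R\ge\lambda_k'-\frac2{nk}\lambda_k^2 ,
\]
and Theorem \ref{main} applies.
\end{proof}

\end{document}
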